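\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\Dor}{\mathcal{O}p^{\mathrm{Zzz}}}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\len}{\operatorname{length}}
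\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Dormant opers on arbitrary curves]{Eichler-Shimura decompositions for \\ dormant opers on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adjoint de Rham cohomology of a dormant oper has an Eichler-Shimura-type decomposition when the oper is ordinary, i.e., is a reduced point of its moduli space. Ordinariness has so far been obtained by degeneration, for general curves and classical groups. We prove that, for every simple adjoint group $G$ and on every smooth projective curve of genus $g\geq 2$, almost all dormant $G$-opers are ordinary when the characteristic $p$ is large. Their number is asymptotic to $c\,p^{(g-1)\dim G}$, uniformly in the curve, where $c$ is a ratio of two volumes. We prove the same for the isolated dormant opers of every higher level. The proof applies the method of Diophantine approximation to the locus of $p$-flat bundles in the de Rham moduli space.
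\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Eichler-Shimura isomorphism as a transversality statement}

Let $X$ be a compact Riemann surface uniformized by a Fuchsian group $\Gamma$. In weight $4$, the theorem of Eichler and Shimura reads
\[
H^1(\Gamma,\mathfrak{sl}_2(\C))=H^0(X,\Omega^{\otimes 2})\oplus\overline{H^0(X,\Omega^{\otimes 2})}.
\]
The left-hand side is a tangent space of the moduli space of flat bundles. The decomposition says that the opers and the flat bundles with real monodromy meet transversally at the uniformizing oper.

In characteristic $p$, vanishing $p$-curvature takes the place of real monodromy. Let $G$ be a simple group of adjoint type, and let $X$ be a smooth projective curve of genus $g\geq2$ in characteristic $p$, with $p$ large relative to $G$. The $G$-opers on $X$ form an affine space $\Op_G(X)$ of dimension
\[
N:=(g-1)\dim G.
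\]
It is modeled on $H^0(X,\cV_G)$, where $\cV_G=\bigoplus_j\Omega^{\otimes d_j}$ and the $d_j$ are the degrees of the basic invariants of $G$. The opers with vanishing $p$-curvature are called {\it dormant} and form a finite subscheme $\Dor_G(X)$ (cf. \cite[Theorem C]{Wak2}). Its reduced points are called {\it ordinary}.

Y. Wakabayashi showed in \cite[\S\,6.4]{Wak1} that a dormant oper $(\mathcal{E},\nabla)$ is ordinary if and only if
\begin{equation}\label{ES}
H^1_{\mathrm{dR}}(X,\ad\mathcal{E})=H^0(X,\cV_G)\oplus H^1(X,\operatorname{Ker}\nabla^{\ad}).
\end{equation}
The second summand is then canonically isomorphic to $H^0(X,\cV_G)^\vee$. This is the Eichler-Shimura decomposition in positive characteristic.

\subsection{Ordinariness on a given curve}

The decompositions of \cite{Wak1} rest on {\it generic \'etaleness}, the statement that all dormant opers on a general curve are ordinary. For $\mathrm{PGL}_2$ this is a theorem of S. Mochizuki \cite[Chap.\,II]{Moc}. For the classical types it is asserted in \cite[Theorem G]{Wak2} and \cite[Theorem A]{Wak3}, and in \cite{Wak3} it is expected for all $G$. It also underlies the count of dormant $\mathrm{PGL}_n$-opers on a general curve conjectured by K. Joshi (cf. \cite[Theorem H]{Wak2}).

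These arguments specialize to a totally degenerate curve, so they give no information on a prescribed smooth curve. They also leave out the types $F_4$, $E_6$, $E_7$, $E_8$. This leads to the following question.
\begin{quote}
{\it Given an arbitrary curve and an arbitrary $G$, how many dormant $G$-opers admit the decomposition (\ref{ES})? Is there even one?}
\end{quote}
We show that in large characteristic almost all of them do.

\begin{intthm}[cf. Theorem \ref{uniform}]\label{ThA}
There is a constant $c=c(G,g)>0$, given by (\ref{const}), with the following property. For every $\varepsilon>0$ there is $p_0=p_0(G,g,\varepsilon)$ such that {\bf every} smooth projective curve $X$ of genus $g$ in characteristic $p>p_0$ satisfies
\begin{align*}
(c-\varepsilon)p^N&\leq\#\{\text{ordinary dormant $G$-opers on $X$}\}\\
&\leq\len\Dor_G(X)\leq(c+\varepsilon)p^N.
\end{align*}
In particular, the proportion of dormant $G$-opers satisfying (\ref{ES}) tends to $1$ as $p\to\infty$, uniformly in $X$, even when opers are counted with multiplicity.
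\end{intthm}

One cannot replace ``almost all'' by ``all'' (cf. Remark \ref{sharp}).

The method also applies in higher level. Let $X^{(s)}$ be the $s$-th Frobenius twist of $X$. Frobenius pull-back maps the stack $\Bun_G(X^{(s)})$ of $G$-bundles to the stack $\Conn_G(X)$ of flat $G$-bundles. The scheme of {\it dormant $G$-opers of level $s$} is
\[
\Dor_{G,s}(X):=\Op_G(X)\times_{\Conn_G(X)}\Bun_G(X^{(s)}).
\]
For $s=1$ this is $\Dor_G(X)$. We call its reduced isolated points {\it ordinary}. For $G=\mathrm{PGL}_n$ these schemes are studied in \cite{Wak4}. There, generic \'etaleness is proved for $n=2$ and left open for larger $n$, where it is needed to construct canonical diagonal liftings. We obtain an asymptotic form of it on every curve. Put
\[
D:=\prod_j d_j^{(2d_j-1)(g-1)}.
\]

\begin{intthm}[cf. \S\,\ref{higher}]\label{ThB}
Fix $s\geq1$. The number of ordinary points of $\Dor_{G,s}(X)$ and the total length of its isolated points are both
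\[
\bigl(c^sD^{s-1}+o(1)\bigr)\,p^{sN}\qquad(p\to\infty),
\]
uniformly over all smooth projective curves $X$ of genus $g$.
\end{intthm}

The bound $p_0$ is not effective, and we do not treat marked points. We neither use nor prove generic \'etaleness itself. When $G$ has rank greater than one, the opers induced from $\mathrm{PGL}_2$ are too few to be detected by Theorem \ref{ThA}. We therefore make no claim about the higher symmetric products considered in \cite{Wak1}.

\subsection{Outline of the argument}

By Cartier descent, the moduli space $L$ of semistable bundles on $X^{(1)}$ maps onto the $p$-flat locus in the moduli space $M$ of flat bundles on $X$. As $p$ grows, $L$ and $M$ stay in bounded families, while the image of $L$ has degree of order $p^N$. We must bound the number of tangencies between this image and $\Op_G$.

To do so, we construct a pluri-$N$-form on $M$, independent of $p$, that vanishes to high order on all $N$-planes not transversal to $\Op_G$. If its restriction to $L$ is nonzero, B\'ezout's theorem shows that tangencies are rare (\S\,\ref{Scount}). Such forms come from an analogue of Siegel's lemma, in which dimensions are counted on the generic Hitchin fiber (\S\,\ref{Ssiegel}).

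The main difficulty is the nonvanishing on $L$. We pass to characteristic zero by an ultraproduct, and study the Zariski closure $\cZ$ of the tangent planes of $L$ in the limit $p\to\infty$. We show that $\cZ$ dominates $M$ and has height zero along the Hitchin fibers (\S\,\ref{Slimit}). Height zero forces $\cZ$ to be constant in a formal flat frame near such a fiber. The monodromy of the Hitchin fibration then produces planes in $\cZ$ transversal to $\Op_G$ (\S\,\ref{Sformal}).

Several ideas are borrowed. The principle that intersections of excess codimension are negligible appears in the gcd bound of Bugeaud-Corvaja-Zannier \cite{BCZ} and in Yamanoi's work on entire curves \cite{Yam}. The passage from small points to height zero is modeled on Zhang's inequality \cite{Zha}. The flat frame is a form of Arinkin's formal abelianization \cite{Ari}, and our construction of it uses the deformation described by Frenkel-Teleman \cite{FT}. For $\mathrm{SL}_n$, much more is known about the monodromy than we need (cf. Baraglia \cite{Bar}). Our use of the Picard number of the generic fiber follows Oguiso \cite{Ogu}.

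\subsection{Notation and Conventions}

A {\it curve} is smooth, projective, connected and of genus $g\geq2$, over an algebraically closed field, unless it is given as a subvariety. Varieties are integral.

Let $\widetilde G$ be the simply connected cover of $G$, and fix a faithful representation $\widetilde G\subset\mathrm{SL}_n$ over $\mathbb{Z}$. A {\it bundle} is a $\widetilde G$-bundle. A bundle, with or without connection, is {\it semistable} if the associated object of rank $n$ is so. In characteristic zero this is the usual notion. It is {\it regularly stable} if moreover it is stable and its automorphism group scheme is the center. A regularly stable bundle $E$ is {\it good} if $\ad E\otimes\Omega$ has no nonzero nilpotent section. We write $\Conn(E)$ for the affine space of connections on $E$.

A theta characteristic lifts $G$-opers to $\widetilde G$-opers. For large $p$ the center of $\widetilde G$ is \'etale, so replacing $G$ by $\widetilde G$ in $\Conn_G$ and $\Bun_G$ does not change $\Dor_{G,s}$. Projective bundles parametrize rank one quotients.

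\section{Moduli spaces over the complex numbers}\label{Smoduli}

This section collects the known facts that we use. Until the end of \S\,\ref{Sformal}, $X$ is a curve over $\C$.

\subsection{The Hodge moduli space}

Let $\cM$ be the moduli space of semistable bundles with $\lambda$-connection. It has a $\Gm$-action for which $\lambda:\cM\to\A^1$ has weight one. Put $M:=\lambda^{-1}(1)$ and $M_0:=\lambda^{-1}(0)$, so that $\cM\setminus M_0=M\times\Gm$. Let
\[
h:M_0\to B:=\bigoplus_jH^0(X,\Omega^{\otimes d_j})
\]
be the Hitchin map, and let $L$ be the moduli space of semistable bundles. The regularly stable loci are denoted by $\cM^\circ$, $M^\circ$, $L^\circ$.

\begin{itemize}
\item[(F1)] $M$ is a variety of dimension $2N$, analytically isomorphic to an affine variety. The map $h$ is proper, with fibers of dimension at most $N$. The open set $\cM^*:=\cM\setminus h^{-1}(0)$ has a proper geometric quotient $\overline M:=\cM^*/\Gm\supset M$ (cf. \cite{BD}, \cite{Fal}, \cite{Sim1}, \cite[\S\,11]{Sim2}).

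\item[(F2)] $L$ is a normal projective variety of dimension $N$, and its general point is good. A suitable negative power of the determinant of cohomology of the associated vector bundle descends to very ample line bundles $\Theta$ on $L$ and $H$ on $\cM$. The latter is $\Gm$-equivariant (cf. \cite{Fal}, \cite{Sim1}, \cite{Sim2}).

\item[(F3)] $\cM^\circ$ is smooth over $\A^1$ and carries the relative symplectic form $\omega$ given by cup product. On $M^\circ$, the class of $\omega$ is a nonzero multiple $\mu\,c_1(H)$ of $c_1(H)$ (cf. \cite{AB}, \cite{Gol}). By homogeneity and continuity, its class on the fiber over $\lambda$ is $\mu\lambda\,c_1(H)$.

\item[(F4)] Let $B^\circ\subset B$ consist of the sections transversal to the discriminant. Then $h^{-1}(B^\circ)\subset\cM^\circ$ is an abelian scheme over $B^\circ$ with Lagrangian fibers $P_b$. As local systems, $H^1(P_b,\Q)\cong(H^1(\Sigma_b,\Q)\otimes\mathfrak{t}_\Q)^W$. Here $\Sigma_b$ is the cameral curve, $W$ the Weyl group, and $\mathfrak{t}_\Q$ its reflection representation (cf. \cite{Hit}, \cite{Fal}, \cite{DP}).

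\item[(F5)] Unless $(g,\widetilde G)=(2,\mathrm{SL}_2)$, the stable Higgs bundles whose underlying bundle is not stable have codimension at least two \cite[Theorem II.6]{Fal}. Also, $\operatorname{Pic}\Bun_{\widetilde G}\cong\mathbb{Z}$ \cite{LS}.
\end{itemize}

Let $P$ be the generic fiber of $h$, an abelian variety over $\C(B)$. We set
\begin{equation}\label{const}
\delta:=(H^N\cdot P),\qquad c:=\frac{(\Theta^N)}{\delta}.
\end{equation}
Both intersection numbers are deformation invariant, so $c$ depends only on $G$ and $g$.

\begin{rema}
The numerator is computed by the Verlinde formula. For $G=\mathrm{PGL}_2$ one finds $c=\zeta(2g-2)/(2\pi)^{2g-2}$. In genus two this is $1/24$, in agreement with the known count $(p^3-p)/24$ on a general curve (cf. \cite{Moc}).
\end{rema}

\subsection{Two kinds of affine subspaces}\label{SSY}

Throughout, $Y$ denotes one of the following:
\begin{itemize}
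\item $Y=\Op_G(X)$, and then $d(Y):=1$;
\item $Y=\Conn(E)$ for a good bundle $E$, and then $d(Y):=D$.
\end{itemize}
In both cases $Y$ is immersed in $M^\circ$ (for opers, cf. \cite[\S\,3.1]{BD}). The $\lambda$-opers, respectively the $\lambda$-connections on $E$, give an equivariant morphism
\[
\iota:\A^N\times\A^1\to\cM
\]
over $\A^1$, where $\Gm$ acts linearly with positive weights on the source. It identifies $\A^N\times\{1\}$ with $Y$. The map $h\circ\iota:\A^N\times\{0\}\to B$ is finite of degree $d(Y)$. Indeed, in the first case $\iota$ restricts to the Hitchin section, and in the second the degree is given by B\'ezout's theorem. Since $(\A^{N+1}\setminus0)/\Gm$ is proper, $Y$ is closed in $M$.

\section{Constructing sections on the de Rham moduli space}\label{Ssiegel}

In this section we produce sections of coherent sheaves on $M$ from their limits on $M_0$.

\subsection{Limits of coherent sheaves}

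A {\it model} of a coherent sheaf $\cF$ on $M$ is a $\Gm$-equivariant coherent sheaf $\widetilde\cF$ on $\cM$, without $\lambda$-torsion, that restricts to $\cF$. Models exist. We write $\cF_P$ for the restriction of a model to $P$. Then
\[
\dim\operatorname{supp}\cF_P\leq\dim\operatorname{supp}\cF-N.
\]
In a short exact sequence, a model of the middle term induces models of the other two, and the sequence remains exact modulo $\lambda$.

Put $\chi_\infty(\cF):=\chi(P,\cF_P)$. This is independent of the model. To see it, one reduces to two models with $\lambda\widetilde\cF_1\subset\widetilde\cF_2\subset\widetilde\cF_1$, whose reductions are extensions of the same two sheaves. Thus $\chi_\infty$ is additive. If $\dim\operatorname{supp}\cG\leq N$, it follows that
\begin{equation}\label{length}
h^0(\cG_P)=\chi_\infty(\cG)=\sum_Z\len_Z(\cG)\,\chi_\infty(\cO_Z).
\end{equation}
Here $Z$ runs over the $N$-dimensional subvarieties, and $\len_Z$ is the length at the generic point. The morphism $\iota$ shows that $\chi_\infty(\cO_Y)=d(Y)$.

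\subsection{An analogue of Siegel's lemma}

Given a model, $A^j(\cF):=H^j(M_0,\widetilde\cF/\lambda\widetilde\cF)$ is a finite graded $\C[B]$-module. For such a module $A$ of dimension at most $e$, put
\[
\mu_e(A):=\lim_{b\to\infty}b^{-e}\sum_{k\leq b}\dim A_k.
\]

\begin{lemma}\label{siegel}
Let $e\geq1$, and let $\cF\to\cG$ be a surjection, with compatible models. Suppose that $A^0(\cF)$, $A^1(\cF)$, $A^0(\cG)$ have dimension at most $e$, and that
\[
\mu_e(A^0(\cF))-\mu_e(A^1(\cF))>\mu_e(A^0(\cG)).
\]
Then $\operatorname{Ker}(\cF\to\cG)$ has a nonzero section on $M$. In particular, taking $e=N$, this holds if
\[
h^0(\cF_P)-h^1(\cF_P)>h^0(\cG_P).
\]
\end{lemma}

\begin{proof}
By the long exact sequence, we may replace $\cF$ by the kernel and assume $\cG=0$. Let $u_b$ and $v_b$ be the dimensions of the weight $b$ parts of $H^0(\cM^*,\widetilde\cF)$ and $H^1(\cM^*,\widetilde\cF)$. They are finite because $\overline M$ is proper.

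Local cohomology at the origin of $B$ vanishes in high degrees. Hence, for $b\gg0$, removing $h^{-1}(0)$ does not change the weight $b$ part of $A^j(\cF)$. The long exact sequence of multiplication by $\lambda$ then gives
\[
u_b-v_b\geq u_{b-1}-v_{b-1}+\dim A^0(\cF)_b-\dim A^1(\cF)_b.
\]
Summing, we get $u_b>0$ for large $b$. A nonzero homogeneous section of $\widetilde\cF$ is nonzero on $M$, as there is no $\lambda$-torsion.
\end{proof}

\begin{lemma}\label{stein}
Let $Z\subsetneq M$ be a closed subvariety of dimension $N+n$, with $n\geq0$. There is $a>0$ such that, for every closed subscheme $Z'\subset Z$ of dimension at most $n$, some nonzero section of $H^a|_Z$ vanishes on $Z'$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the fiber at $\lambda=0$ of the closure of $\Gm\cdot Z$, and put $e:=\dim h(Z_0)$. For large $a$, we have $A^1(H^a|_Z)=0$, and $A^0(H^a|_Z)$ has dimension $e$. The module $A^0(H^a|_{Z'})$ has dimension at most $n$. By Lemma \ref{siegel}, it suffices to show $e>n$.

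Suppose that $e\leq n$. Let $\overline Z\subset\overline M$ be the closure of $Z$, and $\partial Z:=\overline Z\setminus Z$. The space $Z$ is Stein by (F1), so $\partial Z\neq\emptyset$. Let $\eta\in H^2(\overline Z,\Q)$ be the class of the $\Q$-Cartier divisor $\lambda=0$. Its restriction to $\partial Z$ is the pull-back of an ample class on $(B\setminus0)/\Gm$.

Each component of $\partial Z$ has dimension $N+n-1$. It maps to $(B\setminus0)/\Gm$ with fibers of dimension at most $N$, so its image has dimension exactly $n-1$. As $H$ is ample on the fibers,
\[
(H^N\cdot\eta^n\cdot\overline Z)>0.
\]
On the other hand, $\eta^n$ vanishes on $\partial Z$, so it comes from $H^{2n}_c(Z,\Q)$. Moreover $H^{2N}(Z,\Q)=0$, because $Z$ is Stein of dimension less than $2N$ \cite{Nar}. The intersection number is therefore zero, a contradiction.
\end{proof}

\section{The formal neighborhood of a Hitchin fiber}\label{Sformal}

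The goal of this section is a transversality criterion for algebraic families of Lagrangian planes on $M$. Let $U\subset B^\circ$ be a small ball, and put
\[
\cP:=h^{-1}(U),\qquad V:=H^1(\cP,\C).
\]
The polarization $c_1(H)\in\bigwedge^2V$ makes $V^\vee$ and $V$ symplectic. For $b\in U$, let $F(b)\subset V$ be the space of holomorphic $1$-forms on $P_b$.

\subsection{The variation of the Hodge subspace}

\begin{lemma}\label{hodge}
For every Lagrangian subspace $\Lambda\subset V$, there is $b\in U$ with $\Lambda\cap F(b)=0$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\mathrm{Sp}(V)$ be the monodromy group over $B^\circ$. Call $v\neq0$ a {\it vanishing vector} if $\Pi$ contains a transvection $\tau:y\mapsto y+r\langle y,v\rangle v$ with $r\neq0$.

{\it Step 1: it suffices to show that the vanishing vectors span $V$.} Fix $b\in U$. By analytic continuation, it is enough to find $F'$ in the $\Pi$-orbit of $F(b)$ with $\Lambda\cap F'=0$. Choose $F'$ minimizing $\dim(\Lambda\cap F')$, and suppose $0\neq x\in\Lambda\cap F'$. Take $v$ and $\tau$ as above with $\langle v,x\rangle\neq0$. If $y\in F'$ and $\tau y\in\Lambda$, then
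\[
0=\langle\tau y,x\rangle=r\langle y,v\rangle\langle v,x\rangle.
\]
Hence $\Lambda\cap\tau F'\subset\Lambda\cap F'\cap v^\perp$, contradicting minimality.

{\it Step 2: there is a vanishing vector.} Choose $x\in X$, a Weierstrass point if $g=2$. Then every $\Omega^{\otimes d_j}(-2x)$ is globally generated. Choose $\theta\in H^0(X,\Omega)$ with $\theta(x)\neq0$. Let $w=(w_j)$ be a general point of a component of the discriminant $\{\Delta=0\}\subset\mathfrak{t}/W$, and let $w'$ be a vector with $d\Delta_w(w')\neq0$. Consider
\[
b_t:=\bigl((w_j+tw'_j)\theta^{d_j}\bigr)_j+b',
\]
where $b'$ is general in $\bigoplus_jH^0(\Omega^{\otimes d_j}(-2x))$.

By Bertini's theorem, $b_0$ is transversal to the discriminant away from $x$. Near $x$, we have $\Delta(b_t)=z^2-t$ in suitable coordinates. Thus $b_t\in B^\circ$ for small $t\neq0$. The curve $\Sigma_{b_0}$ has a single $W$-orbit of nodes, locally smoothed as $y^2=z^2-t$. The stabilizer of a node is generated by a reflection $s_\alpha:y\mapsto-y$, which reverses the vanishing cycle.

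Let $\tau$ be the local monodromy on $H^1(\Sigma_{b_t})$. By the Picard-Lefschetz formula, the image of $\tau-1$ is a subquotient of $\operatorname{Ind}_{\langle s_\alpha\rangle}^W(\mathrm{sign})$. This representation contains $\mathfrak{t}$ exactly once, so $\tau-1$ has rank at most one on $V$.

The $\alpha$-component of the tautological $\mathfrak{t}$-valued $1$-form is locally a unit times $y\,dz$. Its period on the vanishing cycle is asymptotic to a nonzero multiple of $t$. Hence some real class $\gamma$ in the $\mathfrak{t}$-isotypic part pairs nontrivially with a vanishing cycle. Up to sign, $\langle(\tau-1)\gamma,\gamma\rangle$ is the sum of the squares of these pairings. So $\tau-1$ has rank exactly one on $V$, and $\tau$ is a transvection.

{\it Step 3: the vanishing vectors span.} Assume first that $(g,\widetilde G)\neq(2,\mathrm{SL}_2)$. Line bundles on $P$ extend to the regularly stable locus of $M_0$. Hence $\operatorname{Pic}(P)\otimes\Q$ has dimension one by (F5), and $P$ is simple over $\C(B)$.

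Let $V'\neq0$ be the span of the vanishing vectors, and let $\Pi_0$ be the normal subgroup generated by the transvections in $\Pi$. By semisimplicity \cite[4.2.6]{Del}, $V=V'\oplus V^{\Pi_0}$ over $\Q$. The projector onto $V'$ is a central idempotent of $\operatorname{End}(V)^\Pi$. This algebra is a Hodge structure by the theorem of the fixed part. The circle group acts on it by algebra automorphisms, so central idempotents have type $(0,0)$. Thus $V'$ corresponds to an isogeny factor of $P$ \cite[4.4.3]{Del}, and $V'=V$.

If $(g,\widetilde G)=(2,\mathrm{SL}_2)$, write $X$ as $y^2=f(z)$ with $\deg f=6$. Then $B$ is the space of polynomials $b$ of degree at most two, and $P_b$ is isogenous to the Jacobian of $y^2=f(z)b(z)$. Moving a root of $b$ around each root of $f$ gives six vanishing vectors that span $V$.
\end{proof}

\subsection{A flat frame}

Complete the analytic space $\cM^\circ$ with respect to $\lambda$, and restrict to $\cP$. Let $\widehat\cO$ and $\widehat{\mathcal{T}}$ be the resulting structure sheaf and relative tangent sheaf. Locally, $\widehat\cO\cong\cO_\cP[[\lambda]]$.

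\begin{prop}\label{frame}
We have $H^0(\cP,\widehat\cO)=\C[[\lambda]]$. Moreover, there is a morphism $\widehat{\mathcal{T}}\to V^\vee\otimes\widehat\cO$ with the following properties.
\begin{itemize}
\item[(i)] Its determinant is $\lambda^N$ times a unit.
\item[(ii)] After inverting $\lambda$, it identifies $\omega$ with a $\C((\lambda))^\times$-multiple of the polarization form.
\item[(iii)] Modulo $\lambda$, it factors at each point of $P_b$ through $dh$ and an isomorphism of $T_bB$ onto the annihilator $F(b)^\perp\subset V^\vee$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\kappa\in H^1(\cP,\mathcal{T}_\cP)$ be the Kodaira-Spencer class of the deformation. By (F3), the derivative of $[\omega]$ at $\lambda=0$ is $\mu\,c_1(H)$. In the \v{C}ech-de Rham complex, this derivative is represented by a cocycle whose $(1,1)$-component is $\pm\kappa\lrcorner\,\omega$ and whose $(0,2)$-component is zero. The form $\omega$ identifies the normal bundle of $P_b$ with $\Omega^1_{P_b}$. So the image of $\kappa$ in
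\[
T_bB\otimes H^1(P_b,\cO)\cong H^1(P_b,\Omega^1)
\]
is a nonzero multiple of an ample class, and is a nondegenerate tensor.

Let $\beta$ be the Bockstein operator on $H^\bullet(\cP,\cO)=\Gamma(U,\bigwedge^\bullet R^1h_*\cO)$ defined by $\widehat\cO$. It is a derivation of square zero, given on functions by $f\mapsto\kappa(f)$. We have just shown that $df\mapsto\beta(f)$ is an isomorphism $\Omega^1_U\to R^1h_*\cO$. It follows that $(H^\bullet(\cP,\cO),\beta)$ is the de Rham complex of the ball $U$.

The reduction of a global section of $\widehat\cO$ is killed by $\beta$, hence is constant. Subtracting this constant, dividing by $\lambda$ and iterating proves the first assertion.

Now use \v{C}ech cochains for a sufficiently fine Stein cover, with coboundary $\check d$. The reduction of a $1$-cocycle $z$ of $\widehat\cO$ is killed by $\beta$, so its class lies in the image of $\beta$. Thus $\lambda z=\check du'+\lambda^2z'$ for a cochain $u'$ and a cocycle $z'$. Iterating, we find $\lambda z=\check du$ for a $0$-cochain $u$.

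Apply this to constant cocycles representing $\gamma\in V$. We obtain cochains $u_\gamma$, linear in $\gamma$, with $\check du_\gamma=\lambda\gamma$. Then $du_\gamma$ is a global closed relative $1$-form of class $\pm\lambda\gamma$. These forms define the required morphism.

The reduction of $u_\gamma$ is a function $a_\gamma$ on $U$, and $\beta(a_\gamma)$ is the image of $\gamma$ in $H^1(\cP,\cO)$. So $\gamma\mapsto da_\gamma(b)$ maps $V$ onto $T_b^\vee B$ with kernel $F(b)$. This proves (iii).

For (i), fix $b$ and choose a basis $\gamma_1,\dots,\gamma_{2N}$ of $V$ whose last $N$ members span $F(b)$. In local trivializations of the deformation, write $u_{\gamma_k}=a_k+\lambda w_k+\cdots$. Let $k>N$. Since $da_k(b)=0$, the changes of trivialization do not affect $w_k$ on $P_b$, and $\check dw_k=\gamma_k$ there. So $dw_k|_{P_b}$ is the holomorphic form of class $\pm\gamma_k$. Consequently,
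\[
da_1,\dots,da_N,\ dw_{N+1},\dots,dw_{2N}
\]
are independent at each point of $P_b$. This proves (i).

By (i) and the first assertion, $\omega=\sum_{k<l}r_{kl}\,du_{\gamma_k}\wedge du_{\gamma_l}$ with $r_{kl}\in\C((\lambda))$. Taking cohomology classes gives
\[
\lambda^2\sum_{k<l}r_{kl}\,\gamma_k\wedge\gamma_l=\mu\lambda\,c_1(H),
\]
which proves (ii).
\end{proof}

\subsection{Families of height zero}

Over $M^\circ$, the Pl\"ucker embedding places the Grassmannian of tangent $N$-planes in $\mathbb{P}(\Omega^N_M)$. Let $\cZ\subset\mathbb{P}(\Omega^N_M)$ be a closed subvariety dominating $M$, of relative dimension $\rho$, whose points over $M^\circ$ are Lagrangian planes.

Let $\widetilde\cZ$ be the closure of $\Gm\cdot\cZ$ in $\mathbb{P}(\Omega^N_{\cM/\A^1})$. Its restriction $\cZ_P$ to $P$ has pure dimension $N+\rho$. Let $\xi$ be the class of $\cO(1)$. The bundle $\Omega^N_{M_0}|_P$ is an iterated extension of trivial bundles. Hence $\xi$ is nef and $\xi+H$ is ample on $\cZ_P$. We say that $\cZ$ has {\it height zero} if
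\[
(\xi^j\cdot H^{N+\rho-j}\cdot\cZ_P)=0\qquad\text{for all }j>\rho.
\]

\begin{prop}\label{transv}
Suppose that $\cZ$ has height zero, and let $Y$ be as in \S\,\ref{SSY}. In the fiber of $\cZ$ over the generic point of $Y$, the planes not transversal to $Y$ form a set of dimension less than $\rho$.
\end{prop}

\begin{proof}
We first note that all fibers of $\cZ_P\to P$ have dimension at most $\rho$. Otherwise a fiber would contain a subvariety $Z'$ of dimension $\rho+1$, and $(\xi^{\rho+1}\cdot Z')>0$. This $Z'$ is a component of a proper intersection of $\cZ_P$ with $N-1$ divisors in a high multiple of $\xi+H$. Since $\xi$ is nef, we would get $(\xi^{\rho+1}\cdot(\xi+H)^{N-1}\cdot\cZ_P)>0$, contrary to the hypothesis.

Thus $\widetilde\cZ$ is equidimensional over an open set $\cM'\subset\cM^\circ$ containing $P$. Consider its Chow form over $\cM'$. The $(\rho+1)$-tuples of hyperplanes having a common point with a fiber of $\widetilde\cZ$ form a divisor in a smooth product of dual projective bundles. Its equation is a nowhere vanishing section
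\[
\Phi\in H^0\Bigl(\cM',\ \cL\otimes\bigl(\operatorname{Sym}^k\textstyle\bigwedge^N\mathcal{T}_{\cM'/\A^1}\bigr)^{\otimes(\rho+1)}\Bigr).
\]
Here $k$ is the degree of the fibers, and $\cL$ is a line bundle whose class is the push-forward of $\xi^{\rho+1}\cap[\widetilde\cZ]$. At each point, $\Phi$ determines the fiber of $\widetilde\cZ$ as a set. By hypothesis, $(\cL\cdot H^{N-1}\cdot P)=0$.

Choose $U$ so that $\cP\subset\cM'$, and so that $h\circ\iota:\A^N\times\{0\}\to B$ has a holomorphic section $y$ over $U$. In the frame of Proposition \ref{frame}, the coefficients of $\Phi$ lie in $H^0(\cP,\cL\otimes\widehat\cO)[1/\lambda]$. Rescale a nonzero coefficient by a power of $\lambda$ so that it is regular with nonzero reduction. This reduction is nonzero on some $P_b$. It then vanishes nowhere on $P_b$, because $\cL$ has degree zero. After shrinking $U$, this section trivializes $\cL\otimes\widehat\cO$.

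Since $H^0(\cP,\widehat\cO)=\C[[\lambda]]$, we conclude that {\it up to a common factor, all coefficients of $\Phi$ lie in $\C((\lambda))$}.

Let $K$ be an algebraic closure of the fraction field of $\cO(U)[[\lambda]]$. The map $(b,\lambda)\mapsto\iota(y(b),\lambda)$ defines a $K$-point of $\cM'$ lying over the generic point of $\Gm\cdot Y$. The frame identifies the fiber of $\widetilde\cZ$ at this point with a $\rho$-dimensional set of Lagrangian subspaces of $V^\vee\otimes K$. By the previous paragraph, this set is defined over $\C((\lambda))$. So each of its components contains a subspace $\Lambda$ defined over some $\C((\lambda^{1/r}))$. Let $\Lambda_0\subset V^\vee$ be the limit of $\Lambda$ at $\lambda=0$, which is again Lagrangian.

By Proposition \ref{frame} (iii), the tangent space of $Y$ has a basis over $\cO(U)[[\lambda]]$ that reduces to a basis of $F(b)^\perp$. Take the determinant of this basis together with an integral basis of $\Lambda$. Its reduction is a function on $U$ that vanishes exactly where $\Lambda_0\cap F(b)^\perp\neq0$. This function is nonzero by Lemma \ref{hodge}, applied to $\Lambda_0^\perp$. Hence every component contains a plane transversal to $Y$.
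\end{proof}

\section{The locus of $p$-flat bundles in large characteristic}\label{Slimit}

We now let the characteristic tend to infinity, and show that the tangent planes of the $p$-flat locus satisfy the hypothesis of Proposition \ref{transv}.

\subsection{Passage to characteristic zero}

Let $X_i/k_i$ be a sequence of curves of genus $g$ in characteristics $p_i\to\infty$. Our assertions are unaffected by extension of algebraically closed fields, so we take the $k_i$ countable. Fix a nonprincipal ultrafilter. The words ``almost all $i$'' and all limits in $i$ refer to it. The ultraproduct of the $k_i$ is isomorphic to $\C$, and we identify the two.

An object $Z$ of finite presentation over $\C$ is defined over a finitely generated subring $R$. The inclusion $R\subset\C$ comes from homomorphisms $R\to k_i$, so $Z$ has reductions $Z_i$ for almost all $i$. A constructible property holds for $Z$ if and only if it holds for almost all $Z_i$. Conversely, a sequence of $k_i$-points of a stack of finite type over $R$ defines a $\C$-point.

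In particular, the curves $X_i$ and $X_i^{(1)}$ are the reductions of complex curves $X$ and $X'$. From now on, $\cM$ and $M$ refer to $X$, whereas $L$ refers to $X'$. We use the same power of the determinant for $H$ and $\Theta$, and keep these symbols for their reductions. Statements involving $i$ are meant for almost all $i$.

Given irreducible subsets $S_i\subset Z_i$, their {\it limit closure} is the smallest closed subset of $Z$ whose reductions contain almost all $S_i$. It is irreducible. A nonzero section of a torsion-free sheaf on it is nonzero at the generic point of almost every $S_i$.

Fix a finite-dimensional space $S_0\subset H^0(M,H)$ defining an immersion into projective space.

\begin{lemma}\label{cartier}
Frobenius pull-back defines finite morphisms $\varphi_i:L_i\to M_i$ with $\varphi_i^*H\cong\Theta^{p_i}$. We have $\varphi_i^{-1}(M_i^\circ)=L_i^\circ$. The map $\varphi_i$ identifies $L_i^\circ$ with the subscheme of $M_i^\circ$ where the $p$-curvature vanishes, and this subscheme is Lagrangian.
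\end{lemma}

\begin{proof}
Semistable bundles on $X'$ and semistable flat bundles on $X$ form stacks $\mathcal{B}$ and $\mathcal{C}$ of finite type over a suitable $R$. For the latter, recall that consecutive Harder-Narasimhan slopes of a semistable flat vector bundle differ by at most $2g-2$. The surjections $\mathcal{B}\to L$ and $\mathcal{C}\to M$ spread out, and they are gerbes over the regularly stable loci.

Cartier descent identifies $\mathcal{B}_i$ with the closed substack of $\mathcal{C}_i$ where the $p$-curvature vanishes. It preserves stability and automorphism groups. By the projection formula and the triviality of determinants, it pulls the determinant of cohomology back to its $p_i$-th power.

So each element of $S_0$ gives a section of $\Theta^{p_i}$ on $\mathcal{B}_i$. This section descends to $L_i^\circ$. It has no pole on the normal variety $L_i$, since $\mathcal{B}_i$ is irreducible and surjects onto $L_i$. These sections have no common zero and define $\varphi_i$, which is finite because $\Theta$ is ample.

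Finally, the symplectic pairing on the tangent space $H^1(X_i^{(1)},\ad E)$ factors through $H^2(X_i^{(1)},\cO)=0$.
\end{proof}

\subsection{A zero estimate}

We use B\'ezout's theorem in the following form. Let $\sigma\neq0$ be a section of $\Theta^k$ on $L_i$. Let $f_1,\dots,f_{N-1}$ be general members of a linear system in $|\Theta^q|$ with finite base locus. Then these $N$ sections have finitely many common zeros, and
\begin{equation}\label{bezout}
\sum_{x\in L_i^\circ}\len\cO_x/(\sigma,f_1,\dots,f_{N-1})\leq kq^{N-1}(\Theta^N).
\end{equation}

For each $i$, choose $N$ general elements of the reduction of $S_0$. Their common zeros on $L_i$ form a finite subscheme of $L_i^\circ$ of length $p_i^N(\Theta^N)$. These choices define $N$ elements of $S_0$, which cut out a subscheme $T\subset M$. We may arrange that $T$ meets any finitely many prescribed subvarieties properly, since this holds on a dense open subset of $S_0^N$.

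\begin{lemma}\label{zero}
If a nonzero section of $\Theta^k$ on $L_i$ lies in the ideal generated by $\varphi_i^*I_T^t$, then $k\geq tp_i$.
\end{lemma}

\begin{proof}
Take a general basis $f_1,\dots,f_N$ of the equations of $\varphi_i^{-1}(T_i)$. On the curve $f_1=\dots=f_{N-1}=0$, the section is locally divisible by $f_N^t$. So the left-hand side of (\ref{bezout}), with $q=p_i$, is at least $tp_i^N(\Theta^N)$.
\end{proof}

\begin{prop}\label{dense}
The limit closure of the $\varphi_i(L_i)$ is $M$.
\end{prop}

\begin{proof}
The limit closure $Z$ has dimension at least $N$. Suppose $Z\neq M$. Let $a$ be as in Lemma \ref{stein}, and choose $T$ meeting $Z$ properly. That lemma gives a nonzero section of $H^a|_Z$ lying in $I_T^{a+1}$. Its pull-back is a nonzero section of $\Theta^{ap_i}$, which contradicts Lemma \ref{zero}.
\end{proof}

\subsection{The limit of the Gauss maps}

Let $\cZ\subset\mathbb{P}(\Omega^N_M)$ be the limit closure of the sets of tangent planes of $\varphi_i(L_i^\circ)$. It dominates $M$ by Proposition \ref{dense}, and over $M^\circ$ it consists of Lagrangian planes. Let $\rho$ be its relative dimension. Let $\cQ=\bigoplus_m\cQ_m$ be the quotient of $\operatorname{Sym}\Omega^N_M$ by the homogeneous prime ideal of $\cZ$. We give $\cQ_m$ the model defined by $\widetilde\cZ$.

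By construction, a nonzero section of $H^a\otimes\cQ_m$ pulls back to a nonzero section of $\Theta^{ap_i}\otimes(\Omega^N)^{\otimes m}$ on the smooth locus of $L_i$. Fix a nonzero map $(\Omega^N)^{\otimes m}\to\Theta^{r_m}$ on the smooth locus of $L$. Applying its reduction and using normality, we obtain
\begin{equation}\label{pull}
0\neq\sigma_i\in H^0(L_i,\Theta^{ap_i+r_m}),
\end{equation}
where $r_m$ is independent of $i$. Thus the choice of $m$ has no effect on the leading order in $p_i$.

\begin{prop}\label{height}
The family $\cZ$ has height zero. Moreover, there are an integer $a>0$ and a constant $\epsilon_0>0$ such that, for all large $m$,
\[
h^1((H^a\otimes\cQ_m)_P)=0,\qquad h^0((H^a\otimes\cQ_m)_P)\geq\epsilon_0m^\rho.
\]
\end{prop}

\begin{proof}
Let $\nu$ be the largest $j$ with $(\xi^j\cdot H^{N+\rho-j}\cdot\cZ_P)>0$. It exists because $\xi+H$ is ample, and $\nu\geq\rho$ because $H^{N+1}=0$ on $P$.

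For large $m$, the cohomology of $(H^a\otimes\cQ_m)_P$ is that of $aH+m\xi$ on $\cZ_P$. Write this class as $a(\xi+H)+(m-a)\xi$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, its higher cohomology vanishes when $a$ is large and $m\geq a$. Its Euler characteristic is a polynomial in $(a,m)$ containing the monomial $a^{N+\rho-\nu}m^\nu$. Hence, for a suitable fixed $a$, we have $h^1=0$ and $h^0\geq\epsilon_0m^\nu$ for large $m$.

It remains to exclude $\nu>\rho$. Choose $T$ of dimension $N$ such that the fibers of $\cZ$ over its generic points have dimension $\rho$. The sheaf
\[
\cG:=H^a\otimes\cQ_m/I_T^{a+1}\cQ_m
\]
has length $O(m^\rho)$ at these points. So $h^0(\cG_P)=O(m^\rho)$ by (\ref{length}). If $\nu>\rho$, Lemma \ref{siegel} gives a nonzero section of $H^a\otimes I_T^{a+1}\cQ_m$ for some $m$. By (\ref{pull}) and Lemma \ref{zero}, we would have $ap_i+r_m\geq(a+1)p_i$ for almost all $i$. This is impossible.
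\end{proof}

\section{Asymptotic transversality}\label{Scount}

We keep the notation of \S\,\ref{Slimit}, and let $Y\subset M^\circ$ be as in \S\,\ref{SSY}. The scheme
\[
Y_i^{\psi=0}:=\varphi_i^{-1}(Y_i)\subset L_i^\circ
\]
is the $p$-flat locus in $Y_i$. It is finite, being proper and affine. This section proves the following assertion.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] The nonreduced points of $Y_i^{\psi=0}$ have total length $o(p_i^N)$.
\item[(ii)] For a closed subset $L'\subsetneq L$, the points of $Y_i^{\psi=0}$ lying in $L'_i$ have total length $o(p_i^N)$.
\item[(iii)] $\lim p_i^{-N}\len Y_i^{\psi=0}=d(Y)\,c$.
\end{itemize}
\end{thm}

Fix $q>0$ and a finite-dimensional space $S\subset H^0(M,I_Y\otimes H^q)$ that generates $I_Y\otimes H^q$ and defines an immersion of $M\setminus Y$. Let $f_1,\dots,f_N$ be general elements of the reduction of $S$. They generate the ideal of $Y_i$ at each of the finitely many points of $\varphi_i(Y_i^{\psi=0})$.

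Apply Bertini's theorems for irreducibility and for unramified morphisms \cite[Th\'eor\`emes 6.3, 6.10]{Jou}. They show that the equations $f_1=\dots=f_{N-1}=0$ cut out on $L_i$ an irreducible curve, reduced on $L_i^\circ$. We denote it, with its reduced structure, by $C_i$. Its degree is
\begin{equation}\label{degC}
(\Theta\cdot C_i)=(qp_i)^{N-1}(\Theta^N),
\end{equation}
and $Y_i^{\psi=0}$ is a Cartier divisor on it, locally defined by $f_N$.

\subsection{Tangencies are rare}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
Define a homogeneous ideal $\mathfrak{a}\subset\cQ$ as follows. It is the unit ideal away from $Y$. Near $Y$, it is generated by local equations $e_1,\dots,e_N$ of $Y$, together with the element $de_1\wedge\dots\wedge de_N$ of degree one. Thus $\mathfrak{a}$ defines the planes of $\cZ$ over $Y$ that are not transversal to $Y$.

Fix $t\geq1$. By Propositions \ref{transv} and \ref{height}, the length of $(\cQ/\mathfrak{a}^t)_m$ at the generic point of $Y$ is $o(m^\rho)$ as $m\to\infty$. By Proposition \ref{height}, (\ref{length}) and Lemma \ref{siegel}, the sheaf $H^a\otimes(\mathfrak{a}^t)_m$ has a nonzero section for some $m$. Here {\it $a$ does not depend on $t$}. Let $\sigma_i$ be the resulting section (\ref{pull}), and choose $f_1,\dots,f_N$ general with respect to it.

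Let $x$ be a nonreduced point of $Y_i^{\psi=0}$, of length $\ell_x\geq2$. Let $J$ be the Jacobian determinant of $(f_1,\dots,f_N)$ in local coordinates on $L_i$ at $x$. On $C_i$ we have $\sigma_i\in(f_N,J)^t$. Also
\[
df_N=\pm J\varpi,
\]
where $\varpi$ is the generator of the dualizing sheaf of $C_i$ given by adjunction.

Consider a branch of $C_i$ at $x$. Let $e\geq1$ be the order of $f_N$ on its normalization, and let $\pi$ be the order of the pole of $\varpi$. This $\pi$ is the conductor exponent, so $\pi\geq0$, and $\pi\geq1$ if $C_i$ is singular at $x$. We have
\[
\operatorname{ord}J\geq e-1+\pi.
\]
If $C_i$ is singular at $x$, this gives $\operatorname{ord}J\geq e$. If $C_i$ is smooth at $x$, then $e=\ell_x\geq2$, so $\operatorname{ord}J\geq e/2$. In either case, $\operatorname{ord}\sigma_i\geq te/2$.

The orders $e$ over all branches add up to $\ell_x$. So (\ref{bezout}) gives
\[
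\frac t2\sum_{x\text{ nonreduced}}\ell_x\leq(ap_i+r_m)(qp_i)^{N-1}(\Theta^N).
\]
Hence $\lim p_i^{-N}\sum\ell_x\leq2aq^{N-1}(\Theta^N)/t$. As $t$ is arbitrary, (i) follows.

For (ii), apply (\ref{bezout}) to a fixed nonzero section of a power of $\Theta$ vanishing on $L'$. This bounds the number of points in question by $O(p_i^{N-1})$. Together with (i), it proves (ii).
\end{proof}

\subsection{The total length}

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
General choices of $f_1,\dots,f_{N-1}$ for the various $i$ define $N-1$ elements of $S$. We may assume that they cut out successively irreducible, generically reduced subschemes of $M$ of the expected dimensions. Let $Z\supset Y$ be the last of these, with its reduced structure. It has dimension $N+1$.

The subvariety $Y$ is a Cartier divisor on an open set of $Z$ that contains the generic point of $Y$, and whose reduction contains $\varphi_i(C_i)$. For $k\in\mathbb{Z}$, extend $\cO(kY)$ from this open set to a torsion-free sheaf $\cO_Z(kY)$, using a power of $I_Y\cO_Z$ or its dual. Taking successive differences of $\chi_\infty(H^j)=\delta j^N/N!$ and using (\ref{length}), we find
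\begin{equation}\label{chi}
\chi_\infty(\cO_Z(kY)\otimes H^j)=k\,d(Y)+j\,q^{N-1}\delta+\chi_\infty(\cO_Z).
\end{equation}

We claim that the limit closure $Z'$ of the curves $\varphi_i(C_i)$ is $Z$. Otherwise $\dim Z'\leq N$, and there are two cases.

If $\chi_\infty(\cO_{Z'})>0$, then $H^{-1}|_{Z'}$ has a nonzero section by Lemma \ref{siegel}. It pulls back to a nonzero section of a line bundle of negative degree on $C_i$, which is absurd.

If $\chi_\infty(\cO_{Z'})=0$, then (\ref{length}) and Lemma \ref{siegel} give a nonzero section of $H\otimes I_{Z'}^2$ on $M$. By Proposition \ref{dense}, it defines a divisor in $|\Theta^{p_i}|$, of multiplicity at least two along $C_i$. Intersect this divisor with $N-2$ general linear combinations of $f_1,\dots,f_{N-1}$. The intersection is proper, since their base locus is $C_i$. We obtain
\[
2(\Theta\cdot C_i)\leq p_i(qp_i)^{N-2}(\Theta^N),
\]
contradicting (\ref{degC}). This proves the claim.

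Now suppose that the right-hand side of (\ref{chi}) is positive. The limit on $P$ of the sheaf $\cO_Z(kY)\otimes H^j$ has support of dimension at most one, so this sheaf has a nonzero section by Lemma \ref{siegel}. By the claim, this section is nonzero on $C_i$. Taking degrees and using (\ref{degC}), we get
\[
k\cdot\frac{\len Y_i^{\psi=0}}{c\,p_i^N}+j\,q^{N-1}\delta\geq0.
\]
For each $k$, take the least $j$ making (\ref{chi}) positive. Letting $k\to+\infty$ shows that the limit in (iii) is at least $d(Y)c$. Letting $k\to-\infty$ shows that it is at most $d(Y)c$.
\end{proof}

\section{Eichler-Shimura decompositions on every curve}

In this final section we remove the ultrafilter and deduce Theorems \ref{ThA} and \ref{ThB}.

\subsection{Dormant opers of level one}

\begin{thm}\label{uniform}
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is $p_0$ with the following property. Let $X$ be a curve of genus $g$ in characteristic $p>p_0$. Let $Y$ be $\Op_G(X)$, or $\Conn(E)$ for a good bundle $E$ on $X$. Then the $p$-flat locus $Y^{\psi=0}$ has length at most $(d(Y)c+\varepsilon)p^N$. It has at least $(d(Y)c-\varepsilon)p^N$ reduced points whose Frobenius descent is good.
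\item[(ii)] There is $c'=c'(G,g)$ with the following property. For large $p$, for every curve $X$ and every regularly stable bundle $E$ on it, the isolated points of $\Conn(E)^{\psi=0}$ have total length at most $c'p^N$.
\end{itemize}
\end{thm}

\begin{proof}
If (i) fails, choose a sequence of counterexamples with $p_i\to\infty$, all with the same kind of $Y$. Goodness is a constructible condition, so a sequence of good bundles defines a good bundle over $\C$. By (F2), the bundles on $X_i^{(1)}$ that are not good lie in the reduction of a closed subset $L'\subsetneq L$. We obtain a contradiction with Theorem \ref{main}.

If (ii) fails, choose a sequence $(X_i,E_i)$ with $p_i\to\infty$ for which the length in question, divided by $p_i^N$, tends to infinity. It defines a regularly stable bundle $E$ over $\C$. The closure of the locally closed subvariety $\Conn(E)\subset M^\circ$ is cut out by sections of some $H^q$. The points in question remain isolated in the zero locus on $L_i$ of $N$ general such sections. By the refined B\'ezout theorem \cite[\S\,12.3]{Ful}, their total length is at most $(qp_i)^N(\Theta^N)$, a contradiction.
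\end{proof}

Theorem \ref{ThA} is the case $Y=\Op_G(X)$ of (i).

\subsection{Dormant opers of higher level}\label{higher}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $p$ be large. The morphism $\Dor_{G,s+1}\to\Dor_{G,s}$ is a base change of the Frobenius pull-back
\[
\Bun_{\widetilde G}(X^{(s+1)})\to\Bun_{\widetilde G}(X^{(s)}).
\]
By Cartier descent, its fiber over a point with underlying bundle $E$ on $X^{(s)}$ is $\Conn(E)^{\psi=0}$. All the bundles that occur are regularly stable. Indeed, this holds at level one because $\Op_G\subset M^\circ$, and it is inherited by Frobenius descents.

The pull-back is a representable morphism between smooth stacks of the same dimension. So it is flat, and hence open, near any point isolated in its fiber. It follows that an isolated point $y$ of $\Dor_{G,s+1}$ maps to an isolated point $x$ of $\Dor_{G,s}$. Moreover, the length at $y$ is the product of the length at $x$ and the length of the fiber at $y$.

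Let $\ell_s$ be the total length of the isolated points of level $s$. Let $n_s\leq\ell_s$ be the number of ordinary points whose underlying bundle on $X^{(s)}$ is good. Theorem \ref{uniform} shows that $n_1$ and $\ell_1$ are both $(c+o(1))p^N$. Applied to the curve $X^{(s)}$, it gives
\begin{align*}
n_{s+1}&\geq(Dc-o(1))\,p^Nn_s,\\
\ell_{s+1}&\leq(Dc+o(1))\,p^Nn_s+c'p^N(\ell_s-n_s).
\end{align*}
All error terms are uniform in $X$. The assertion follows by induction on $s$.
\end{proof}

\begin{rema}[Nonordinary opers exist]\label{sharp}
Let $p\geq5$. The stack of dormant $\mathrm{PGL}_2$-opers on stable curves of genus $g$ is smooth and irreducible. It is finite and flat of degree greater than one over the stack $\overline{\mathfrak{M}}_g$ of stable curves, and \'etale over the totally degenerate curves (cf. \cite[Chap.\,II, Theorem 2.8]{Moc}, \cite[Theorem C]{Wak4}).

Since $\overline{\mathfrak{M}}_g$ is simply connected (by \cite{BP} and specialization), this cover is branched along a nonempty divisor. Every boundary component contains a totally degenerate curve, so this divisor meets the locus of smooth curves. Thus some smooth curve carries a nonordinary dormant $\mathrm{PGL}_2$-oper. The closed immersion $\Dor_{\mathrm{PGL}_2}\hookrightarrow\Dor_G$ of \cite[\S\,6.1]{Wak1} gives the same for $G$. Hence, for every $G$ and $g$, exceptions to ordinariness occur in all large characteristics.
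\end{rema}

\end{document}
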